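# Highest-transcendentality terms of the twist-two anomalous dimension in planar $\mathcal N=4$ SYM theory at all loop orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the terms with zeta values of weight $2\ell-3$, $2\ell-4$ and $2\ell-5$ in the $\ell$-loop anomalous dimension of twist-two operators, for every $\ell$ and every even spin. We first split the quantum spectral curve into a spin-independent gluing problem and a few boundary conditions set by the one-loop Baxter polynomial. We then solve these equations in terms of Bessel functions. The answer is explicit apart from one spin-independent constant of weight $2\ell-5$, which is fixed by the Konishi operator. No ansatz in harmonic sums is used. The result agrees with the six- and seven-loop formulae. At eight loops it gives all terms of weight 11 and higher at arbitrary spin, including the first irreducible multiple zeta value.

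## 1 Introduction

Twist-two operators are a standard test of integrability in planar $\mathcal N=4$ SYM theory. The asymptotic Bethe equations [1] give their anomalous dimension up to three loops and fail at four [2]. The missing wrapping corrections were found for arbitrary spin $M$ at four and five loops in refs. [3, 4].

Further progress came from the quantum spectral curve (QSC) [5] and its perturbative solution at fixed spin [6]. Marboe, Velizhanin and Volin reconstructed the six-loop anomalous dimension from such data [7], and Marboe and Velizhanin reached seven loops [8]. Both works fit finitely many spins to an ansatz based on maximal transcendentality [9] and reciprocity [10]. Onishchenko gave an algorithm that keeps $M$ arbitrary and ran it to four loops [11]. To our knowledge, seven loops is the highest order available for general $M$.

More is known about the Konishi operator, $M=2$, which has been computed to eleven loops [6, 12]. Leurent and Volin expanded its anomalous dimension in inverse powers of transcendentality and resummed the leading terms to all orders using Bessel functions [13].

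In this paper we apply their idea to the QSC at arbitrary spin and take it two orders further. We obtain the three highest weights of zeta values at every loop order, with all wrapping effects included. The result is eq. (4.8). We do not obtain the terms of lower weight, so the eight-loop anomalous dimension is determined only in part. Our inputs are the QSC, in the form recalled in section 2, and the known one- and two-loop anomalous dimensions. We also borrow the gluing conditions of ref. [14], which we rederive, and the Bessel expansions familiar from the small-spin solution [15].

In section 2 we bring the QSC to a normal form. In section 3 we reduce it to a simple system for the highest weights, and in section 4 we solve this system. In section 5 we compare with known results and write out the eight-loop terms. The appendices contain the construction of the normal form and some properties of the Baxter polynomial.

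## 2 Twist-two operators from the quantum spectral curve

We consider the operators $\mathrm{Tr}(\mathcal Z\mathcal D^M\mathcal Z)$ with even $M\ge2$ and dimension

$$\Delta=2+M+\gamma,\qquad \gamma=2h=\sum_{\ell\ge1}\gamma_{2\ell}\,g^{2\ell},\qquad g^2=\frac{\lambda}{16\pi^2}.$$

Only four of the binomial harmonic sums of ref. [7] are needed. In terms of nested harmonic sums of argument $M$ they are

$$\mathbb S_1=2S_1,\qquad \mathbb S_2=-2S_{-2},\qquad \mathbb S_3=2S_{-3}-4S_{-2,1},\qquad \mathbb S_{2,1}=2S_3 .$$

The first two orders have been derived analytically for all $M$ [16, 11]:

$$\gamma_2=4\,\mathbb S_1,\qquad \gamma_4=8(\mathbb S_1\mathbb S_2-\mathbb S_3-\mathbb S_{2,1})-16\,\mathbb S_1S_2. \tag{2.1}$$

Write the spectral parameter as $u=iz$. The one-loop Baxter polynomial is

$$\mathcal Q(z)={}_3F_2(-M,M+1,z;1,1;1)=\mathcal Q(1-z).$$

Its expansion $\mathcal Q(1+z)=1+\sum_nk_nz^n$ begins with (appendix C of ref. [17])

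$$k_1=\mathbb S_1,\qquad k_2=\tfrac12\mathbb S_1^2-\mathbb S_2,\qquad k_3=\tfrac16\mathbb S_1^3-\mathbb S_1\mathbb S_2+2\,\mathbb S_3-\tfrac23\mathbb S_{2,1}. \tag{2.2}$$

The Zhukovsky variable $y$ is defined by $z=g(y-1/y)$, and a tilde denotes $y\to-1/y$. Functions of $y$ will be expanded in $g$ either at fixed $y$ or at fixed $z$. In the second expansion, $[\cdot]_-$ is the part with negative powers of $z$ and $\mathrm{res}$ is the coefficient of $1/z$. For $k>0$ the sum $y^k+(-1/y)^k$ is a polynomial in $z$, so

$$[y^{-k}]_-=y^{-k},\qquad [y^k]_-=-(-1/y)^k,\qquad \mathrm{res}\;y^{\pm k}=g\,\delta_{k,1}.$$

A function is called *regular* if it has no pole at $z=0$ at any order. We write $\delta f(z)=f(z+1)-f(z)$, and $\mathsf E_{ij}$ for the matrix units.

The QSC relates a four-vector $\mathbf P$ and an antisymmetric matrix $\mu$:

$$\tilde\mu(z)=\mu(z+1)=U\mu U^T,\qquad U=1+\mathbf P\mathbf P^T\chi,\qquad \tilde{\mathbf P}=\mu\chi\mathbf P,\qquad(\mu\chi)^2=1. \tag{2.3}$$

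Here $\chi=\mathsf E_{23}-\mathsf E_{32}+\mathsf E_{41}-\mathsf E_{14}$. Put $\sigma=\mathrm{diag}(-1,1,-1,1)$. The perturbative twist-two solution has the following properties [5, 6, 14].

1. With $v=gy$ and $w=g/y$, each $v\mathbf P_a$ is a power series in $v$ and $w$. The parity is $\mathbf P(-y)=-\sigma\mathbf P(y)$. At $g=0$ and fixed $z$ one can normalise $\mathbf P=(0,\,1/z,\,-M(M+1),\,az)$, where $a\neq0$.
2. The matrix $\mu$ is a Laurent series in $g^2$. Its coefficients have poles only at integer $z$ and grow at most like a power as $\mathrm{Im}\,z\to\pm\infty$. The sum $\mu+\tilde\mu$ is regular.
3. The equation $Y(z+1)=U(z)Y(z)$ has a formal fundamental solution whose entries are powers of $z-\frac12$ times series in $(z-\frac12)^{-2}$. For this solution
$$\mathbf Q=Y^{-1}\mathbf P\sim\big(z^{1+h},\;z^{M+h},\;z^{-M-1-h},\;z^{-2-h}\big). \tag{2.4}$$

In appendix A we deduce the following normal form. There is a symplectic matrix $G(z)$, polynomial at each order in $g$, such that

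$$V(z)=G(z+1)^{-1}U(z)G(z)=e^{X(z)},\qquad X=[X]_-,\qquad \mathrm{res}\,X=R=\mathrm{diag}(-h,-h,h,h),$$

and $X(-z)=-\sigma X(z)\sigma$. Define

$$W(1+z)=\lim_{n\to\infty}e^{-RS_1(n)}V(z+n)\cdots V(z+1),\qquad W^\downarrow(z)=\sigma W(1-z)\sigma, \tag{2.5}$$

and let $\sqrt b\,\phi=e^{-X/2}G(z+1)^{-1}\mathbf P$, where $b$ is a normalisation constant of order $g$. Then $\mathbf Q=\sqrt b\,W(1+z)e^{X/2}\phi$ has the asymptotics (2.4). It obeys the gluing condition

$$W(1+z)\,e^{\tilde X/2}\tilde\phi=\mathsf J\,W^\downarrow(z)\,e^{-X/2}\phi,\qquad \mathsf J=-\begin{pmatrix}0&1_2\\1_2&0\end{pmatrix}. \tag{2.6}$$

The matrix $I=e^{-X/2}W(1+z)^{-1}\mathsf JW^\downarrow e^{-X/2}$ satisfies $I^2=1$, and $\chi I$ is antisymmetric.

The vector $\phi$ has definite parity, and we parametrise it as

$$\phi=\big(f^+(1/y),\;e^+(1/y),\;f^-(y),\;-e^-(y)\big),\qquad f^\pm=\sum_{k\ \rm odd}f^\pm_ky^{-k},\quad e^\pm=\sum_{k\ \rm even}e_k^\pm y^{-k}.$$

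The averages $f=\frac12(f^++f^-)$ and $e=\frac12(e^++e^-)$ are normalised by $f_1=e_2=1$. At fixed $y$, $\phi$ is a power series in $g$ whose coefficients are Laurent polynomials. The same holds at fixed $z$ for $\hat\phi=d\,\phi$, where $d=\mathrm{diag}(g,g^2,g^{-1},1)$. We put $\hat X=dXd^{-1}$.

Finally, $X$ is determined by $\phi$. The matrix $N=b\,\phi\phi^T\chi$ squares to zero, and the definition of $V$ gives $e^{X/2}e^{-N}e^{X/2}=G(z+1)^{-1}G(z)$, which is regular. The logarithm of this symmetric product has no quadratic term. Hence

$$X=[N]_-+b^3(\cdots), \tag{2.7}$$

where at each order in $b$ the dots are polynomials in the coefficients of $\phi$. These polynomials have rational coefficients that do not depend on $M$.

## 3 Equations for the highest weights at finite $M$

### 3.1 Counting the weight

Let $\mathfrak Z_n$ be the $\mathbb Q$-span of multiple zeta values of weight at most $n$, including the constant $1$. Consider the ring

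$$\Lambda=\Big\{\sum_{n\ge0}c_ng^n:\ c_n\in\mathfrak Z_n\Big\}.$$

Knowing $\gamma$ modulo $g^6\Lambda$ is the same as knowing every $\gamma_{2\ell}$ modulo $\mathfrak Z_{2\ell-6}$. We first show that all unknowns lie in $\Lambda$.

Zeta values enter only through the nested sums in eq. (2.5). There, each inverse power of a summation index comes with one factor of $g$ or of $z=g(y-1/y)$. Therefore $W(1+z)$ and $W^\downarrow$, expanded in $y$, are series in the coefficients of $X$ with $M$-independent coefficients in $\Lambda$.

The asymptotic condition (2.4) reads

$$\Omega\,\hat\phi=\big(O(z),\,O(z^M),\,O(z^{-M-1}),\,O(z^{-2})\big), \tag{3.1}$$

where $\Omega=1+O(1/z)$ is the normalised large-$z$ expansion of $z^Rd\,W(1+z)e^{X/2}d^{-1}$. This expansion follows recursively from $W(z)=W(z+1)V(z)$. The recursion divides only by non-zero integers shifted by $0$ or $\pm2h$, so it creates no zeta values. We denote by $\eta_k$ the large-$z$ expansion of $\frac12z^{-k}+\sum_{n\ge1}(z+n)^{-k}$.

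Put $\Lambda_n=\Lambda+g^n\mathbb C[[g]]$. Suppose that $b/g$ and the coefficients of $\phi$ and $\hat\phi$ lie in $\Lambda_n$. This is true for $n=0$. In the following argument $O(g^k)$ means an element of $g^k\Lambda_n$.

By parity, $X_{ij}$ starts at $y^{-2}$ when $i+j$ is odd. Since $R$ is diagonal, the other off-diagonal entries start at $y^{-3}$. Using $1/y=g/z-g^3/z^3+\dots$, we get

$$\hat X=\frac Rz-\Big(\frac{\kappa_2}{z^2}+\frac{\kappa_4}{z^4}\Big)\mathsf E_{32}+\frac{\kappa_3}{z^3}(\mathsf E_{42}-\mathsf E_{31})+\hat X_{12}\mathsf E_{12}+\hat X_{34}\mathsf E_{34}+\hat X_{41}\mathsf E_{41}+O(g^4). \tag{3.2}$$

All coefficients here except $\kappa_2$ are $O(g^2)$. Hence $\Omega=1-\kappa_2\eta_2\mathsf E_{32}+O(g^2)$.

Let $c_k$ be the coefficient of $z^{-k}$ in $\hat\phi_3$, and let $q=q_0+q_2z^2+\dots$ be the polynomial part of $\hat\phi_2$. The definition of $\hat\phi$ shows that $q_0$ is $O(g^2)$. So are all negative powers in $\hat\phi$ except $c_1/z$.

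Modulo $O(g^2)$, rows 1, 2 and 4 of eq. (3.1) say that $\hat\phi_1\propto z$, that $\deg q\le M$ and that $\hat\phi_4=0$. Row 3 says that $[\kappa_2\eta_2q]_-=c_1/z+O(z^{-M-1})$. By appendix B its only solution is

$$\kappa_2q=c_1z^2r+O(g^2),\qquad r=\frac{\delta\mathcal Q}{z}=2k_1+2k_3z^2+\dots \tag{3.3}$$

Row 3 also identifies the polynomial part of $\hat\phi_3$ with that of $c_1\eta_2z^2r$, to the same accuracy.

Substituting $z=g(y-1/y)$ shows that $f^+_{k\ge3}$, $e^+_{k\ge4}$, $f^-_{k\le-1}$ and $e^-_{k\le0}$ are $O(g^2)$. On the other hand, eq. (2.6) gives $f^+=f^-+O(g)$ and $e^+=e^-+O(g)$. Thus

$$\phi=(y,\,y^2,\,y^{-1},\,-y^{-2})+O(g).$$

It follows that $c_1$ and $q_2$ equal $1+O(g)$ and that $\kappa_2=b/g+O(g)$. Eq. (3.3) then gives $b/g=2\,\mathbb S_1+O(g)$.

Every unknown is therefore rational modulo $g\Lambda_n\subset\Lambda_{n+1}$. By induction all unknowns lie in $\Lambda$. **From now on $O(g^k)$ denotes an element of $g^k\Lambda$.**

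### 3.2 The gluing condition

We write $\simeq$ for equality up to relative corrections of three kinds:

- $b^2$ times a polynomial in the coefficients of $\phi$, with rational $M$-independent coefficients;
- $b^3$ times a series in $b$ and the coefficients of $\phi$, with $M$-independent coefficients in $\Lambda$;
- terms $O(g^4)$.

Their effect on $\gamma$ is determined in section 4. In this subsection $O(b^k)$ denotes $b^k$ times an $M$-independent series of the second kind.

Let $\bar f(y)=f(1/y)$ and $\psi=\frac12(\phi+\mathsf J\tilde\phi)=(\bar f,\bar e,f,-e)$. Then $\tilde\psi=\mathsf J\psi$ and $\phi=\psi+O(b)$. Call a matrix *even* or *odd* if it commutes or anticommutes with $\mathsf J$. The matrix $N_\psi=b\,\psi\psi^T\chi$ obeys $\tilde N_\psi=\mathsf JN_\psi\mathsf J$, so its even part is regular. By eq. (2.7), $X$ is odd up to $O(b^2)$.

Apart from the regulators in eq. (2.5), $\mathsf JI$ is a product of exponentials with exponents

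$$-\tfrac12\mathsf JX\mathsf J,\qquad -\mathsf JX(z+n)\mathsf J,\qquad -X(z-n),\qquad -\tfrac12X\qquad(n\ge1).$$

Its logarithm is odd because $I^2=1$. Commutators of two exponents are even up to $O(b^3)$, so they drop out. Therefore

$$\mathsf JI=e^{2\mathcal A}+O(b^3),\qquad \mathcal A=\Gamma[X_{\rm odd}],\qquad \Gamma[x]=\frac12\sum_{n\ge1}\big([x]_-(z+n)-[x]_-(z-n)\big).$$

The regulators amount to setting $\zeta_1=0$ in $\Gamma$.

Eq. (2.6) reads $e^{\tilde X/2}\tilde\phi=e^{X/2}I\phi$. Since $X-N$ is regular up to $O(b^3)$, we have $e^{-\tilde X/2}e^{X/2}\simeq e^{-\tilde N/2}e^{N/2}$. The antisymmetry of $\chi$ and of $\chi I$ gives $\tilde N\tilde\phi=0$ and $NI\phi=0$. Hence $\mathsf J\tilde\phi\simeq e^{2\mathcal A}\phi$, which is equivalent to

$$\phi\simeq(1-\mathcal A)\psi .$$

It follows that $N=N_\psi-[\mathcal A,N_\psi]+O(b^3)$. The odd part of the commutator is regular, so $\mathcal A=\Gamma[N_\psi]+O(b^3)$. The products $f\bar f$ and $e\bar e$ are regular too. In components we obtain

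$$f^\pm\simeq f\pm bF,\qquad e^\pm\simeq e\pm bE, \tag{3.4}$$

$$F=\Gamma[f\bar e]\,f-\Gamma[fe]\,\bar f-\Gamma[f^2]\,\bar e,\qquad E=\Gamma[f\bar e]\,e-\Gamma[e^2]\,\bar f-\Gamma[fe]\,\bar e .$$

To evaluate $\Gamma$ we use $y^{-k}=k\int_0^\infty J_k(2gt)e^{-zt}dt/t$ for $k>0$, and $e^{-zt}=\sum_{m\in\mathbb Z}J_m(2gt)y^{-m}$. For every integer $k$ these give

$$\Gamma[y^{-k}]=k\sum_{m:\ k+m\ \rm odd}Z_{k,m}\,y^{-m},$$

$$Z_{k,m}=\int_0^\infty\frac{J_k(2gt)J_m(2gt)}{t\,(e^t-1)}\,dt=\sum_{n\ge2}\frac{(-1)^j}{2n-1}\binom{2n-1}{j}\binom{2n-1}{j+k}g^{2n-1}\zeta_{2n-1}. \tag{3.5}$$

Here $j=n-\frac12(k+m+1)$, and the $\zeta_1$ term of the integral is dropped. The coefficients of $y^{-l}$ in $F$ and $E$ are therefore

$$\begin{aligned}F_l&=\sum_{i,j,k}f_if_je_k\big[(i-k)Z_{i-k,\,l-j}-(i+k)Z_{i+k,\,l+j}-(i+j)Z_{i+j,\,l+k}\big],\\ E_l&=\sum_{i,j,k}f_ie_je_k\big[(i-j)Z_{i-j,\,l-k}-(j+k)Z_{j+k,\,l+i}-(i+j)Z_{i+j,\,l+k}\big].\end{aligned} \tag{3.6}$$

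### 3.3 The boundary conditions

The spin enters only through eq. (3.1), which we now use modulo $O(g^4)$. Appendix B provides the residues

$$\begin{gathered}\rho_2=\mathrm{res}(\eta_2r)=\tfrac12\mathbb S_1^2+\mathbb S_2,\qquad \mathrm{res}(\eta_3zr)=k_2,\\ \rho_4=\mathrm{res}(\eta_4z^2r^2)=\tfrac43\mathbb S_1^3-4\,\mathbb S_1\mathbb S_2+8\,\mathbb S_3-\tfrac{16}3\mathbb S_{2,1}.\end{gathered} \tag{3.7}$$

Converting the polynomial parts found in section 3.1 to the variable $y$ gives, up to $O(g^4)$,

$$f^-_{-1}=g^2\rho_2f^-_1,\qquad e^+_4=g^2\frac{k_3}{k_1}e^+_2,\qquad f^+_{k\ge3}=e^+_{k\ge6}=f^-_{k\le-3}=e^-_{k\le-2}=0. \tag{3.8}$$

To the same accuracy $c_1=f_1^-+f^-_{-1}$, $q_2=e_2^++4e_4^+$, and

$$\tau\equiv\frac{c_3}{c_1}=g^2\Big(\frac{f^-_3}{f^-_1}-1\Big),\qquad \tau'\equiv\frac{q_0}{q_2}=g^2\Big(2+\frac{e_0^+}{e_2^+}\Big).$$

Eq. (2.7) gives $\kappa_2\simeq(b/g)c_1^2(1+2\tau\rho_2)$. Up to $O(g^4)$ it also gives $\kappa_4=2\tau\kappa_2$, $\kappa_3=bg\,c_1e_2^-$ and $\hat X_{41}=0$. From $h=-\mathrm{res}\,X_{11}$ we find

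$$h\simeq bg\,\big[f_1^+e_2^-+(f_1^++f^+_{-1})\,e_0^-\big]. \tag{3.9}$$

By eq. (3.2), row 2 of eq. (3.1) says that $\hat\phi_2=q$ has degree at most $M$, now modulo $O(g^4)$. Row 4 becomes $\hat\phi_4+\kappa_3\eta_3q=O(z^{-2})$. Its constant term gives

$$e_0^-=g^2k_2\,e_2^-+O(g^4). \tag{3.10}$$

Row 3, divided by $\Omega_{33}$, becomes

$$\hat\phi_3-(\kappa_2\eta_2+\kappa_4\eta_4-h\kappa_2\eta_*)\,q-hc_1z\,\eta_3=O(z^{-M-1}).$$

We used $\kappa_3\hat\phi_1=hc_1z+O(g^4)$. The series $\eta_*$ is the first-order effect of $R$ on $\eta_2$. It has rational coefficients, and its form will not be needed.

Multiply this equation by $r$, which has degree $M-2$, and take the residue. The right-hand side drops out. Eq. (B.2) gives $\mathrm{res}(r\eta_2q)=q_2+\rho_2q_0$, and in the terms of order $g^2$ we may use eq. (3.3). We arrive at

$$\frac bg\,c_1q_2\simeq2\,\mathbb S_1+\tau T-2\tau'\,\mathbb S_1\rho_2+h\,\Theta . \tag{3.11}$$

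Here $\Theta=\mathrm{res}(\eta_*z^2r^2)-k_2$ is a rational number depending on $M$, and

$$T=2k_3-2\rho_4-4k_1\rho_2=-\tfrac{13}3\mathbb S_1^3+2\,\mathbb S_1\mathbb S_2-12\,\mathbb S_3+\tfrac{28}3\mathbb S_{2,1}.$$

## 4 The general form of the highest-weight terms

Eqs. (3.4) and (3.8)–(3.11) can be solved by iteration in $\beta=2g\,\mathbb S_1$.

We first account for the terms hidden in $\simeq$. Up to relative corrections $O(g^2)$, the equations depend on $M$ only through $\beta$. To this accuracy $\phi$ and $b/\beta$ are linear in $\beta$, with rational constant terms and $M$-independent slopes. Every hidden term thus has the form

$$x\beta^2+x'\beta^3+O(g^4),\qquad x\in\mathbb Q,\quad x'\in\Lambda,$$

with $x$ and $x'$ independent of $M$. At leading order the equations have rational coefficients, so such terms change $h/(g\beta)$ by an expression of the same form. They change $\gamma$ only by

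$$x\,g^4\,\mathbb S_1^3+x'g^5\,\mathbb S_1^4+O(g^6), \tag{4.1}$$

with new constants $x$, $x'$ of the same type.

The pure powers of $\mathbb S_1$ in $\rho_2$, $k_2$, $k_3$ and $T$ have the same effect, because $g^2\mathbb S_1^2=\beta^2/4$. We omit them, work modulo (4.1), and restore (4.1) at the end.

Put $s=g^2\mathbb S_2$ and $s'=g^2k_3/k_1$. For even $m\ne0$, eqs. (3.4), (3.8) and (3.10) give, up to $O(g^3)$,

$$\begin{aligned}f_{1+m}&=-b\,\mathrm{sgn}(m)F_{1+m}+s\,\delta_{m,-2},\\ e_{2+m}&=-b\,\mathrm{sgn}(m)E_{2+m}-s\,\delta_{m,-2}+s'\delta_{m,2}.\end{aligned} \tag{4.2}$$

The anomalous dimension depends on these coefficients through $D=F_1-E_2$. At the leading solution $f=y^{-1}$, $e=y^{-2}$, eq. (3.6) gives

$$\begin{aligned}F^0_{1+m}&=Z_{1,m}-2Z_{2,m+3}-3Z_{3,m+2},\\ E^0_{2+m}&=Z_{1,m}-3Z_{3,m+4}-4Z_{4,m+3},\\ D_0&=7Z_{3,4}-5Z_{2,3},\\ A_m\equiv\frac{\partial D}{\partial f_{1+m}}&=Z_{1,m}-(m+3)Z_{2,m+3}-(2m+7)Z_{3,m+2}+(m+7)Z_{4,m+3},\\ A'_m\equiv\frac{\partial D}{\partial e_{2+m}}&=-Z_{1,m}-(m+5)Z_{2,m+3}+(2m+11)Z_{3,m+4}+(m+3)Z_{4,m+3}.\end{aligned} \tag{4.3}$$

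Inserting eq. (4.2), we find to the accuracy required

$$D=D_0-\beta\,\Xi+s(A_{-2}-A'_{-2})+s'A'_2,\qquad \Xi=\sum_{m\ \rm even}\mathrm{sgn}(m)\big(A_mF^0_{1+m}+A'_mE^0_{2+m}\big). \tag{4.4}$$

The term $m=0$ is absent, and only finitely many $m$ contribute at each order in $g$.

Now set $\beta'=b\,f_1^-e_2^+$. Eq. (3.4) gives $f_1^+e_2^-/(f_1^-e_2^+)\simeq e^{2bD}$ and $b=\beta'(1+\beta'D+\dots)$. Eq. (3.9) therefore becomes

$$h=g\beta'\,\big(1+2\beta'D+4\beta^2D_0^2\big)\big(1-s-2\beta sF^0_{-1}\big). \tag{4.5}$$

In eq. (3.11) we substitute $\tau=-g^2(1+2\beta F^0_3)$, $\tau'=2g^2(1+\beta E^0_0)$ and $h=g\beta(1+2\beta D_0)$. This yields

$$\beta'=\beta+g^3\big(2\,\mathbb S_1\Theta-4\,\mathbb S_3-4\,\mathbb S_{2,1}\big)+g^3\beta\,\big(4D_0\,\mathbb S_1\Theta-2F_3^0\,T-4E_0^0\,\mathbb S_1\mathbb S_2\big). \tag{4.6}$$

Comparing the two-loop term of eq. (4.5) with eq. (2.1) fixes

$$\Theta=3\,\mathbb S_2-4S_2,$$

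up to an $M$-independent rational multiple of $\mathbb S_1^2$, which again contributes only to (4.1). The first term of (4.1) is a pure two-loop term, so it is accounted for by $\gamma_4$. Expanding eq. (4.5), we obtain

$$\begin{aligned}\gamma={}&g^2\gamma_2+g^4\gamma_4+16g^3D_0\,\mathbb S_1^2+32g^4\big(2D_0^2-\Xi\big)\mathbb S_1^3\\&+g^5\Big(16C_1\mathbb S_1^2\mathbb S_2-192D_0\,\mathbb S_1^2S_2+32C_2\,\mathbb S_1\mathbb S_3-\tfrac{32}3C_3\,\mathbb S_1\mathbb S_{2,1}+C_4\,\mathbb S_1^4\Big)+O(g^6).\end{aligned} \tag{4.7}$$

Here $C_4\in\Lambda$ is independent of $M$, and

$$C_1=8D_0-F_3^0-A_2'+C_0,\qquad C_2=3F_3^0+A_2'-2D_0,\qquad C_3=7F_3^0+A_2'+6D_0,$$

$$C_0=A_{-2}-A'_{-2}-F^0_{-1}-E_0^0=4Z_{1,2}+8Z_{1,4}-4Z_{2,3}.$$

It remains to insert eq. (3.5). Let $\mathrm{Cat}_n=\frac1{n+1}\binom{2n}n$ and

$$\nu_n=\frac{(-1)^n(n-1)\,\mathrm{Cat}_n^2}{(n+2)(n+3)(n+4)}.$$

In units of $\nu_n/4$, the coefficients of $g^{2n-1}\zeta_{2n-1}$ are

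$$\begin{aligned}D_0&:\ 6(n-2)(n+1)(n+4),& F_3^0&:\ -2n(n-7)(n+4),\\ A_2'&:\ -2(7n^3-45n^2+116n-48),& C_0&:\ 16(n+3)(n+4).\end{aligned}$$

This gives our main result. **For every $\ell\ge4$ and every even $M\ge2$, with $n=\ell-2$,**

$$\boxed{\begin{aligned}\gamma_{2\ell}(M)\equiv{}&(-1)^{\ell-1}\frac{24\,\ell(\ell-2)(\ell-3)}{(\ell+1)(\ell+2)}\,\mathrm{Cat}_{\ell-1}^2\;\zeta_{2\ell-3}\,\mathbb S_1^2+B_\ell\,\mathbb S_1^3+K_\ell\,\mathbb S_1^4\\&+32\,\nu_n\,\zeta_{2\ell-5}\,\mathbb S_1\Big[4(2n^3+2n^2-9)\,\mathbb S_1\mathbb S_2-9(n-2)(n+1)(n+4)\,\mathbb S_1S_2\\&\qquad-2(4n^3-9n^2-n-24)\,\mathbb S_3-\tfrac23(n-1)(n^2+31n+24)\,\mathbb S_{2,1}\Big]\pmod{\mathfrak Z_{2\ell-6}}.\end{aligned}} \tag{4.8}$$

The constant $B_\ell$ is the coefficient of $g^{2\ell-4}$ in $32(2D_0^2-\Xi)$. It is given explicitly by eqs. (3.5), (4.3) and (4.4), and is bilinear in odd zeta values.

The constant $K_\ell\in\mathfrak Z_{2\ell-5}$ does not depend on $M$. It is therefore fixed by eq. (4.8) at $M=2$, where

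$$(\mathbb S_1,\mathbb S_2,\mathbb S_3,\mathbb S_{2,1},S_2)=\big(3,\tfrac32,\tfrac34,\tfrac94,\tfrac54\big).$$

The congruence (4.8) uses no conjecture on the independence of zeta values.

## 5 Comparison with known results and the eight-loop terms

Up to weight 12, only $m=2,-2,-4$ contribute to $\Xi$, because the two products in eq. (4.4) cancel for $m=4$ and for $m=-6$. The required numbers are listed in Table 1.

| weight $k$ | $m=2$ | $m=-2$ | $m=-4$ |
|---|---|---|---|
| 3 | $1,\,1,\,1,\,-1$ | $-2,\,1,\,-1,\,-4$ | $2,\,-1,\,-1,\,2$ |
| 5 | $-10,\,-10,\,-10,\,10$ | $25,\,-20,\,20,\,55$ | $-25,\,20,\,10,\,-25$ |
| 7 | $84,\,105,\,35,\,-126$ | $-294,\,294,\,-294,\,-686$ | $294,\,-294,\,-98,\,294$ |
| 9 | $-630,\,-1260,\,756,\,1974$ | $3528,\,-4032,\,4032,\,8568$ | $-3528,\,4032,\,1008,\,-3528$ |

*Table 1. Coefficients of $g^k\zeta_k$ in $F^0_{1+m}$, $E^0_{2+m}$, $A_m$ and $A'_m$.*

Together with $D_0=-10g^5\zeta_5+210g^7\zeta_7-\dots$, they give $B_4=0$ and

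$$\begin{aligned}B_5&=-192\,\zeta_3^2,& B_7&=-36800\,\zeta_5^2-71680\,\zeta_3\zeta_7,\\ B_6&=5760\,\zeta_3\zeta_5,& B_8&=824320\,\zeta_5\zeta_7+860160\,\zeta_3\zeta_9 .\end{aligned}$$

### 5.1 Six and seven loops

For $\ell=6$, eq. (4.8) reads

$$\gamma_{12}\equiv-54432\,\zeta_9\mathbb S_1^2+5760\,\zeta_3\zeta_5\mathbb S_1^3+224\,\zeta_7\mathbb S_1\big(151\,\mathbb S_1\mathbb S_2-180\,\mathbb S_1S_2-42\,\mathbb S_3-82\,\mathbb S_{2,1}\big)+K_6\mathbb S_1^4 .$$

After division by $16\,\mathbb S_1^2$, the first two terms reproduce $\mathcal T_{\zeta_9}=-3402$, $\mathcal T_{\zeta_3^3}=0$ and $\mathcal T_{\zeta_3\zeta_5}=360\,\mathbb S_1$ of ref. [7]. The Konishi term $75600\,\zeta_7$ gives $K_6=2688\,\zeta_7$. The coefficient of $\zeta_7$ at $M=4$ is then $25\cdot1723925/81$, as found in ref. [7].

For $\ell=7$ we obtain

$$\gamma_{14}\equiv813120\,\zeta_{11}\mathbb S_1^2+B_7\mathbb S_1^3-448\,\zeta_9\mathbb S_1\big(1164\,\mathbb S_1\mathbb S_2-1458\,\mathbb S_1S_2-492\,\mathbb S_3-544\,\mathbb S_{2,1}\big)+K_7\mathbb S_1^4 .$$

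Ref. [8] lists the function $\mathcal P$ defined by $\gamma=\mathcal P(M+\gamma/2)$. The shift of the argument accounts exactly for our $S_2$ term. The six other explicit coefficients coincide with eqs. (4.2)–(4.4) and (4.6) of that paper.

### 5.2 Eight loops

The weight-11 part of the eight-loop Konishi anomalous dimension is [13, 6]

$$\tfrac{65929248}5\,\zeta_{11}-3255552\,\zeta_3^2\zeta_5-\tfrac{684288}5\,Z^{(2)}_{11},\qquad Z_{11}^{(2)}=\zeta_3\zeta_{3,5}-\zeta_{3,5,3},$$

in the conventions of ref. [6]. This fixes $K_8$. For every even $M$ we find

$$\begin{aligned}\gamma_{16}(M)\equiv{}&-11778624\,\zeta_{13}\,\mathbb S_1^2+\big(824320\,\zeta_5\zeta_7+860160\,\zeta_3\zeta_9\big)\mathbb S_1^3\\&+77440\,\zeta_{11}\,\mathbb S_1\big(99\,\mathbb S_1\mathbb S_2-126\,\mathbb S_1S_2-51\,\mathbb S_3-41\,\mathbb S_{2,1}\big)\\&+\Big(\tfrac{3072608}5\,\zeta_{11}-40192\,\zeta_3^2\zeta_5-\tfrac{8448}5\,Z_{11}^{(2)}\Big)\mathbb S_1^4\pmod{\mathfrak Z_{10}}.\end{aligned} \tag{5.1}$$

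The first line uses no fixed-spin data. At $M=2$ it gives $-106007616\,\zeta_{13}+22256640\,\zeta_5\zeta_7+23224320\,\zeta_3\zeta_9$, in agreement with refs. [13, 6]. This tests eq. (4.8) at the order where double wrapping begins.

## 6 Conclusion

We have derived from the QSC the complete spin dependence of the three highest weights in the twist-two anomalous dimension, at every loop order. Table 2 shows where each part is given.

| Weight of zeta values | Spin dependence | Coefficient |
|---|---|---|
| above $2\ell-3$ | absent | eq. (4.8) |
| $2\ell-3$ | $\mathbb S_1^2$ | eq. (4.8) |
| $2\ell-4$ | $\mathbb S_1^3$ | eqs. (4.3), (4.4), (4.7) |
| $2\ell-5$ | $\mathbb S_1^2\mathbb S_2,\ \mathbb S_1^2S_2,\ \mathbb S_1\mathbb S_3,\ \mathbb S_1\mathbb S_{2,1}$ | eq. (4.8) |
| $2\ell-5$ | $\mathbb S_1^4$ | $K_\ell$, fixed at $M=2$ |

*Table 2. Contributions to the final result.*

At six and seven loops this proves the spin dependence of terms that had been reconstructed from finitely many spins. From eight loops on, the general-spin formulae are, to our knowledge, new. We have no closed form for $K_\ell$, but the Konishi results of refs. [6, 12] determine it up to eleven loops.

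## A Normal form of the quantum spectral curve

**Leading order.** Put $j=M(M+1)$ and $c=a/(2-j)$. At $g=0$ every solution of $Y(z+1)=UY(z)$ has $\delta Y_1=0$ and $Y_3=z^2\delta Y_2-jzY_2-az^2Y_1$. We choose the columns of a fundamental solution as follows.

- The first is $(0,0,0,-1)$.
- The fourth is $\big(1,\;c(2z-1),\;jcz(1-z),\;\frac13acz(z-1)(2z-1)\big)$.
- The second and third have $Y_1=0$, with $Y_2=\mathcal Q^*$ and $Y_2=\mathcal Q$ respectively. The function $\mathcal Q^*$ is defined in appendix B. Their last component is fixed by $\chi$-orthogonality to the fourth column.

By eq. (B.3) this matrix is symplectic. It equals $G_0\,(1+\zeta(2,z)\mathsf E_{32})$, where $G_0$ is polynomial and $G_0(1-z)=-\sigma G_0(z)\sigma$. Hence at $g=0$

$$V=1-\mathsf E_{32}/z^2,\qquad \mathbf Q=(-2cz,\;z\,\delta\mathcal Q,\;-z\,\delta\mathcal Q^*,\;0). \tag{A.1}$$

**Higher orders.** Each order of $U$ is a Laurent polynomial in $z$. For a polynomial matrix $\xi$, the change $G\to G(1+g^{2n}\xi)$ shifts $V$ at order $g^{2n}$ by $-\delta\xi$ plus terms of degree at most $\deg\xi-2$. We can thus remove the polynomial part of $V-1$ order by order. The residue $R$ vanishes at $g=0$.

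Let $V$ and $V'$ both be of this form. A matrix $L$ that is polynomial at each order and obeys $L(z+1)V=V'L(z)$ must be constant. Otherwise, at the first order where $L$ is not constant, the leading term of $\delta L$ could not cancel.

This applies to $L=G^T\chi G$ and to $L=G(1-z)^{-1}\sigma G(z)$. Both are constant, and a constant change of basis restores their values at $g=0$. Thus $G$ is symplectic and $G(1-z)=-\sigma G(z)\sigma$. The parities of $X$ and $\phi$ follow, and $R$ commutes with $\sigma$.

**Diagonalising $R$.** The matrix $Y=GW^{-1}$ solves the difference equation, and $W\sim z^{-R}$ up to a constant factor. Each row of the inverse of the formal solution in property 3 is a constant row vector times $Y^{-1}$. By eq. (2.4) and parity, these four vectors are joint eigenvectors of $(R,\sigma)$, with eigenvalues

$$(-h,-1),\qquad(-h,1),\qquad(h,-1),\qquad(h,1).$$

Since $\gamma_2\ne0$, the projectors $\frac14(1\pm\sigma)(1\pm R/h)$ are power series in $g^2$. So $R$ is diagonalised by a constant symplectic matrix that commutes with $\sigma$ and is finite at $g=0$.

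In the new basis $\mathbf Q$ obeys eq. (2.4). At $g=0$ this forces $\mathbf Q_4=0$, while $\mathbf Q_2$ and $\mathbf Q_3$ are non-zero multiples of their values in eq. (A.1). The function $\mathbf Q_1$ is a non-zero multiple of $z$, possibly plus a multiple of $\mathbf Q_3$.

**Gluing.** The matrix $Y^\downarrow=G\,(W^\downarrow)^{-1}=-\sigma Y(1-z)\sigma$ is a second solution. By eq. (2.3),

$$\mathsf J\equiv Y(z)^{-1}\mu\chi\,Y^\downarrow(z)=Y(z+1)^{-1}U\mu\chi\,Y^\downarrow(z)$$

is periodic. It is regular at $z=0$, because $Y(z+1)$, $Y^\downarrow(z)$ and

$$U\mu=\tfrac12(\mu+\tilde\mu)+\tfrac12(\mathbf P\tilde{\mathbf P}^T+\tilde{\mathbf P}\mathbf P^T)$$

are regular there. By property 2 it is entire and power-bounded, hence constant.

Now $Y^{-1}\mu\chi Y=\mathsf JW^\downarrow W^{-1}$ tends to $\mathsf Je^{\pm i\pi R}$ as $\mathrm{Im}\,z\to\pm\infty$. So $\chi\mathsf Je^{\pm i\pi R}$ is antisymmetric for both signs. Since $h\neq0$, the matrix $\chi\mathsf J$ is antisymmetric and commutes with $R$. Together with $(\mu\chi)^2=1$ this gives

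$$\mathsf J=-\begin{pmatrix}0&\alpha\,1_2\\ \alpha^{-1}1_2&0\end{pmatrix}.$$

The relation $\tilde{\mathbf P}=U\mu\chi\mathbf P$ becomes $\tilde{\mathbf Q}(y)=\mathsf J\sigma\mathbf Q(-y)$. For $\alpha=1$ this is eq. (2.6). The matrix $I$ is conjugate to $\mu\chi$ by the symplectic matrix $GV^{-1/2}$, which gives its stated properties.

**Scaling.** In the variables $v$ and $w$ the gluing condition reads

$$\mathbf Q_1(v,w)=\alpha\,\mathbf Q_3(w,v),\qquad \mathbf Q_2(v,w)=-\alpha\,\mathbf Q_4(w,v).$$

Each $v\mathbf Q_i$ is a power series in $v$ and $w$, and setting $g=0$ at fixed $z$ means setting $w=0$. By eqs. (A.1) and (B.2), $v\mathbf Q_3$ is an invertible series. The first relation then shows that $g^2=vw$ divides $\alpha$. It divides it exactly once, since $\mathbf Q_1\ne0$ at $g=0$.

Further, $w$ divides $v\mathbf Q_4$, and at $g=0$ the function $\mathbf Q_2$ has exactly a double zero at $z=0$. Therefore

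$$\mathbf Q=\big(v\,u_1,\;v^2u_2,\;u_3/v,\;w\,u_4/v\big)$$

with invertible power series $u_i$. In particular $\mathbf Q_1$ has no pole at $g=0$. The change of basis above was therefore diagonal at $g=0$, and $V-1$ is still proportional to $\mathsf E_{32}$ there.

Let $p=W(1+z)^{-1}\mathbf Q$. Then $V=1+[p(z)\,p(-z)^T]_-\sigma\chi$. The components $p_1$ and $p_2$ vanish at $z=0$ at order $g^0$ and have at most simple poles at order $g^2$. Hence the upper right $2\times2$ block of $V$, and so that of $W$, starts at order $g^4$.

Now apply the symplectic rescaling $\mathbf Q\to\sqrt g\,d^{-1}\mathbf Q$. By the last estimate, $W(1+z)$ tends to $1$ as $g\to0$ at fixed $y$. So $p/\sqrt g$ is a power series in $g$, and $V$ also tends to $1$. The two remaining diagonal symplectic rescalings and the constant $b$ are used to set $\alpha=f_1=e_2=1$. The vector $\hat\phi$ differs from $V^{-1/2}p$ in the old normalisation only by invertible constants. This proves all the statements of section 2.

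## B Residues of the Baxter polynomial

The Baxter equation is

$$\mathcal L\mathcal Q\equiv z^2\delta\mathcal Q(z)-(z-1)^2\delta\mathcal Q(z-1)-M(M+1)\mathcal Q(z)=0. \tag{B.1}$$

Let $\mathcal Q^*=\mathcal Q\,\zeta(2,z)-\Pi$, where $\zeta(2,z)$ is the Hurwitz zeta function and the polynomial $\Pi$ is chosen so that $\mathcal Q^*$ decays at large $z$. Then $\mathcal L\mathcal Q^*$ is a polynomial that decays, so it vanishes. Since $\mathcal Lz^n=(n(n+1)-M(M+1))z^n+\dots$, we have $\mathcal Q^*=O(z^{-M-1})$. Consequently

$$z\,\delta\mathcal Q^*=\eta_2z^2r-\frac{\mathcal Q(z)+\mathcal Q(-z)}{2z}-z\,\delta\Pi=O(z^{-M-1}). \tag{B.2}$$

Thus $[\eta_2z^2r]_-=1/z+O(z^{-M-1})$.

No other even polynomial of degree at most $M$ without constant term has this property. Indeed, for $j\ge1$,

$$\mathrm{res}(\eta_2z^{2j})=(-1)^{j+1}\pi\int_0^\infty\frac{t^{2j}\,dt}{\sinh^2\pi t}.$$

Up to signs of rows and columns, the matrix of the linear system is the moment matrix of a positive measure, so it is invertible.

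The Wronskian of the two solutions is a periodic polynomial, hence a constant:

$$z^2(\mathcal Q^*\delta\mathcal Q-\mathcal Q\,\delta\mathcal Q^*)=\mathcal Q(z)\mathcal Q(-z)+z^2(\mathcal Q\,\delta\Pi-\Pi\,\delta\mathcal Q)=1. \tag{B.3}$$

Its $z^2$ coefficient gives $\delta\Pi(0)=k_1^2-2k_2$. The $z^1$ coefficient of eq. (B.2) then gives $\rho_2=k_1^2-k_2$.

For any polynomial $\Phi$, the invariance of the residue under shifts implies

$$\mathrm{res}(\eta_k\,\delta\Phi)=\tfrac12\,\mathrm{res}\,\frac{\Phi(z)+\Phi(1+z)}{z^k}. \tag{B.4}$$

Taking $\Phi=\mathcal Q$ and $k=3$ gives $\mathrm{res}(\eta_3zr)=k_2$.

For $\rho_4$ we deform the polynomial, in the spirit of ref. [16]. The continuous Hahn polynomial

$$\mathcal Q_\epsilon\propto{}_3F_2(-M,M+1,z+\epsilon;1,1+2\epsilon;1)$$

solves eq. (B.1) with $z^2\to z^2-\epsilon^2$ and $(z-1)^2\to(z-1)^2-\epsilon^2$ [18]. Normalised by $\mathcal Q_\epsilon(1)=1$, it is even in $\epsilon$ and symmetric under $z\to1-z$. Write $\mathcal Q_\epsilon=\mathcal Q+\epsilon^2\dot{\mathcal Q}+\dots$

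The Chu–Vandermonde identity gives

$$\frac{\mathcal Q_\epsilon(1+\epsilon)}{\mathcal Q_\epsilon(1-\epsilon)}=\prod_{j=1}^M\frac{j+2\epsilon}{j-2\epsilon}.$$

The $\epsilon^3$ term of the logarithm yields

$$\dot{\mathcal Q}'(1)=\tfrac83S_3-\big(k_3-k_1k_2+\tfrac13k_1^3\big)=2\,\mathbb S_{2,1}-2\,\mathbb S_3 .$$

At order $\epsilon^2$ the deformed equation is $\mathcal L\dot{\mathcal Q}=\delta\mathcal Q(z)-\delta\mathcal Q(z-1)$. It shows that

$$\Phi=\mathcal Q\,\delta\mathcal Q-z^2(\mathcal Q\,\delta\dot{\mathcal Q}-\dot{\mathcal Q}\,\delta\mathcal Q)$$

satisfies $\delta\Phi=(\delta\mathcal Q)^2=z^2r^2$. This function is even, so $\Phi(z)$ and $\Phi(1+z)$ have the same $z^3$ coefficient. Eq. (B.4) therefore gives

$$\rho_4=2k_3+2k_1k_2-2\dot{\mathcal Q}'(1).$$

Inserting eq. (2.2) completes the proof of eq. (3.7).

## References

[1] N. Beisert and M. Staudacher, hep-th/0504190; N. Beisert, B. Eden and M. Staudacher, hep-th/0610251.

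[2] A. V. Kotikov, L. N. Lipatov, A. Rej, M. Staudacher and V. N. Velizhanin, *Dressing and wrapping*, arXiv:0704.3586.

[3] Z. Bajnok, R. A. Janik and T. Łukowski, *Four loop twist two, BFKL, wrapping and strings*, arXiv:0811.4448.

[4] T. Łukowski, A. Rej and V. N. Velizhanin, *Five-loop anomalous dimension of twist-two operators*, arXiv:0912.1624.

[5] N. Gromov, V. Kazakov, S. Leurent and D. Volin, arXiv:1305.1939 and arXiv:1405.4857.

[6] C. Marboe and D. Volin, *Quantum spectral curve as a tool for a perturbative quantum field theory*, arXiv:1411.4758.

[7] C. Marboe, V. Velizhanin and D. Volin, *Six-loop anomalous dimension of twist-two operators in planar N=4 SYM theory*, arXiv:1412.4762.

[8] C. Marboe and V. Velizhanin, *Twist-2 at seven loops in planar N=4 SYM theory: Full result and analytic properties*, arXiv:1607.06047.

[9] A. V. Kotikov and L. N. Lipatov, hep-ph/0208220.

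[10] Yu. L. Dokshitzer and G. Marchesini, hep-th/0612248; B. Basso and G. P. Korchemsky, hep-th/0612247.

[11] A. I. Onishchenko, *Anomalous dimensions of twist 2 operators and N=4 SYM quantum spectral curve*, arXiv:2105.03945.

[12] C. Marboe and D. Volin, *The full spectrum of AdS$_5$/CFT$_4$ II: Weak coupling expansion via the quantum spectral curve*, arXiv:1812.09238.

[13] S. Leurent and D. Volin, *Multiple zeta functions and double wrapping in planar N=4 SYM*, arXiv:1302.1135.

[14] N. Gromov, F. Levkovich-Maslyuk and G. Sizov, arXiv:1504.06640 and arXiv:1507.04010.

[15] N. Gromov, F. Levkovich-Maslyuk, G. Sizov and S. Valatka, *Quantum spectral curve at work: from small spin to strong coupling in N=4 SYM*, arXiv:1402.0871.

[16] A. V. Kotikov, A. Rej and S. Zieme, *Analytic three-loop solutions for N=4 SYM twist operators*, arXiv:0810.0691.

[17] M. Beccaria, A. V. Belitsky, A. V. Kotikov and S. Zieme, *Analytic solution of the multiloop Baxter equation*, arXiv:0908.0520.

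[18] R. Koekoek and R. F. Swarttouw, *The Askey-scheme of hypergeometric orthogonal polynomials and its q-analogue*, math/9602214.
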